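\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defi}{Definition}
\newtheorem{quest}{Question}
\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CK}{\mathcal K}
\newcommand{\D}{\partial}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Characterizing geometric limits of knot complements}
\author{Claude}
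\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a one--ended hyperbolic 3--manifold of infinite volume is a geometric limit of hyperbolic knot complements in a closed orientable 3--manifold $Y$ if and only if its compact submanifolds embed in $Y$. The fundamental group need not be finitely generated, and for $Y=\BS^3$ this answers a question of Purcell and Souto. We also determine which geometrically finite manifolds, with any number of ends, are limits of knot complements in $\BS^3$, and we construct a limit that does not embed in $\BS^3$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the shapes that a large piece of a hyperbolic knot complement can have. Let $Y$ be a closed, connected, orientable 3--manifold. A complete hyperbolic 3--manifold $N$ is a \emph{geometric limit of knot complements in $Y$} if, for every $J>1$, each compact subset of $N$ has a $J$--bilipschitz embedding into the complement of some hyperbolic knot in $Y$.

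\begin{quest}
Which hyperbolic 3--manifolds are geometric limits of knot complements?
\end{quest}

Purcell and Souto \cite[Theorem 1.1]{PS} proved that $N$ is such a limit in $\BS^3$ provided that it has one end, embeds in $\BS^3$, and has finitely generated fundamental group. They also showed that a limit cannot have two convex cocompact ends \cite[Theorem 1.3]{PS}. Kent and Souto \cite{KS} then found hyperbolizable submanifolds of $\BS^3$, with several ends, that are not homeomorphic to any limit. Fuchs, Purcell and Stewart \cite{FPSt} approximated one--ended manifolds with finitely generated fundamental group by knot complements in their doubles. Cremaschi and Vargas Pallete \cite{CVP} allowed infinitely generated groups, but they approximate by complements of Cantor sets and assume an exhaustion by $\pi_1$--injective submanifolds.

Our main result says that for one--ended manifolds the obvious necessary condition is sufficient. Nothing is assumed about the fundamental group or about exhaustions.

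\begin{thm}\label{thm:main}
Let $Y$ be a closed, connected, orientable 3--manifold and $N$ a complete hyperbolic 3--manifold with one topological end and infinite volume. Then $N$ is a geometric limit of knot complements in $Y$ if and only if every compact submanifold of $N$ embeds in $Y$.
\end{thm}

A one--ended manifold of finite volume that embeds in $\BS^3$ is itself a knot complement. So we get a positive answer to \cite[Question 6]{PS}:

\begin{cor}\label{cor:sphere}
Every one--ended hyperbolic 3--manifold that embeds in $\BS^3$ is a geometric limit of knot complements in $\BS^3$.
\end{cor}

The converse of the corollary fails, which answers \cite[Question 7]{PS}:

\begin{prop}\label{prop:example}
There is a one--ended geometric limit of knot complements in $\BS^3$ that does not embed in $\BS^3$.
\end{prop}

We next consider manifolds with several ends. A geometrically finite manifold $N$ is the interior of a compact manifold $\overline N$, and its cusps determine a collection $P\subset\D\overline N$ of annuli and tori.

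\begin{defi}
An embedding $\overline N\subset Y$ is \emph{admissible} if the closures of the components of $Y\setminus\overline N$ are numbered $V_0,\dots,V_m$ so that:
\begin{enumerate}
\item every $V_j$ with a torus in its boundary is a solid torus;
\item for every other $V_j$ with $j\ge1$, the core of some annulus of $P$ in $\D V_j$ bounds a properly embedded disk in $\overline N\cup V_0\cup\dots\cup V_{j-1}$.
\end{enumerate}
The meridians of the solid tori $V_j$ with $j\geq 1$ are the \emph{filling slopes}.
\end{defi}

\begin{thm}\label{thm:gf}
A geometrically finite hyperbolic 3--manifold $N$ with non-abelian fundamental group is a geometric limit of knot complements in $\BS^3$ if and only if, for every finite set of slopes, $\overline N$ has an admissible embedding in $\BS^3$ with no filling slope in that set.
\end{thm}

In the absence of rank two cusps, the condition is simply that an admissible embedding exists. In all cases it depends only on the topology of the pair $(\overline N,P)$. This settles the geometrically finite case of \cite[Question 3]{PS}. We do not classify the geometrically infinite limits with several ends, except for surface groups:

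\begin{cor}\label{cor:surface}
Let $\Sigma$ be a closed orientable surface of genus at least two. A hyperbolic manifold homeomorphic to $\Sigma\times\BR$ is a geometric limit of knot complements in $\BS^3$ if and only if it is not convex cocompact.
\end{cor}

In particular a limit can be geometrically finite and have two topological ends of infinite volume. This answers \cite[Question 5]{PS}.

\medskip
\noindent{\bf Organization and overview.} Section \ref{sec:prelim} lists the results we use. In section \ref{sec:proof} we deduce Theorem \ref{thm:main}, and the ``if'' part of Theorem \ref{thm:gf}, from three propositions that are proved afterwards.

Two of them are in section \ref{sec:approx}. Proposition \ref{prop:covers} approximates a one--ended manifold by tame covers which embed back into it. The argument is modelled on Scott's proof of coherence \cite{Scott}. Proposition \ref{prop:cusps} approximates a geometrically finite manifold by maximal cusps that differ from it only by 1--handles. The maximal cusps of \cite{PS} come from Brooks's circle packings \cite{Brooks} and contain two copies of the manifold, which need not fit in $Y$. We use instead a branched version of the chains of circles in \cite{CVP}, together with Bers's method of finding degenerate groups \cite{Bers70}.

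The knots are built in section \ref{sec:knots}. As in \cite{PS}, we pass from a link to a knot by filling long meridians and twisting along unknots. As in \cite{KS}, the link is assembled from Myers's excellent tangles.

Section \ref{sec:obstruction} contains the ``only if'' part of Theorem \ref{thm:gf}. It extends to manifolds with cusps the area argument of Lackenby \cite{Lackenby} and \cite[Section 6]{PS}. Corollary \ref{cor:surface} and Proposition \ref{prop:example} are proved in section \ref{sec:various}.

\section{Hyperbolic 3--manifolds and their limits}\label{sec:prelim}

Hyperbolic manifolds $N=\BH^3/\Gamma$ are complete, connected and oriented. We write $\Lambda(\Gamma)$ for the limit set, $\Omega(\Gamma)$ for the domain of discontinuity and $CC(N)$ for the convex core. The $\epsilon$--thin part consists of the points that lie on an essential loop of length at most $\epsilon$. Classical facts can be found in \cite{Kap,Maskit,MT}.

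\subsection{Compactifications}
If $\Gamma$ is finitely generated, then $N$ is the interior of a compact manifold $\overline N$ \cite{Agol,CG}. The annuli and tori in $\D\overline N$ corresponding to the cusps form the \emph{parabolic locus} $P$. The pair $(\overline N,P)$ is homeomorphic to any relative compact core of the complement of the cusps, because such cores are unique \cite{MMS,McC}. The same holds if only some of the cusps are removed and only the corresponding part of $P$ is kept.

The components of $\D\overline N\setminus P$ are the \emph{geometric ends}. The geometrically finite ones correspond bijectively to the components of the conformal boundary $\Omega(\Gamma)/\Gamma$, and $N$ is geometrically finite if all of them are. For non-abelian $\Gamma$, the surface $\D\overline N\setminus P$ is compressible exactly when $\Gamma$ has a non-trivial free splitting in which each parabolic is conjugate into a factor \cite{Bonahon}.

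A \emph{maximal cusp} is a geometrically finite manifold all of whose geometric ends are pairs of pants. We include the case of finite volume. If its convex core has interior, then the core is homeomorphic to $\overline N\setminus P$ and is bounded by totally geodesic thrice--punctured spheres.

\subsection{Limits}
A geometric limit of geometric limits of knot complements in $Y$ is again one. If $\Gamma$ is an increasing union of subgroups $\Gamma_i$, then $\BH^3/\Gamma$ is a geometric limit of the manifolds $\BH^3/\Gamma_i$.

In the rest of this section groups are finitely generated, torsion free and non-abelian. An algebraic limit of discrete faithful representations is discrete and faithful. The convergence is \emph{strong} if the images also converge geometrically to the image of the limit. This is automatic if the limit has empty domain of discontinuity, by tameness and \cite[Theorem 9.2]{Canary}.

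\begin{named}{Strong density theorem}
{\rm(\cite[Corollary 12.3]{NS}; see also \cite{Ohshika})} Every discrete faithful representation is a strong limit of geometrically finite ones.
\end{named}

We record a standard consequence of the uniqueness of cores.

\begin{lem}\label{lem:strong}
Suppose $N_i\to N$ strongly. Let $Q$ be a union of components of the parabolic locus of $N$ whose fundamental groups are parabolic in every $N_i$. For large $i$ there is a homeomorphism $\overline N\to\overline N_i$ taking each component of $Q$ to a component of the parabolic locus of $N_i$.
\end{lem}

\begin{proof}
The almost isometric embeddings can be chosen to respect the horospherical boundaries of these cusps. They induce isomorphisms of fundamental groups, so they take a relative compact core to a relative compact core.
\end{proof}

\subsection{Quasiconformal deformations}
We need three results.

\begin{named}{Stability theorem}
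{\rm(Marden \cite{Marden})} If $\Gamma$ is geometrically finite, then every representation of $\Gamma$ that is close enough to the inclusion and sends parabolics to parabolics is a quasiconformal conjugate of the inclusion.
\end{named}

\begin{named}{Holomorphic family theorem}
{\rm(Bers \cite{Bers86}, Sullivan \cite{Sullivan})} Consider a holomorphic family of discrete faithful representations over a connected complex manifold, all with the same parabolic elements. Then any two members are quasiconformally conjugate.
\end{named}

\begin{named}{Maximal cusp theorem}
{\rm(Canary, Culler, Hersonsky and Shalen \cite{CCHS}; see also \cite{CH})} Let $\rho_0$ be geometrically finite and let $QC(\rho_0)$ be the space of its quasiconformal conjugates. Every representation in the boundary of $QC(\rho_0)$ with empty domain of discontinuity is an algebraic limit of maximal cusps in the boundary of $QC(\rho_0)$.
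\end{named}

\subsection{Dehn filling and excellent tangles}
The \emph{normalized length} of a slope on a rank two cusp is its length on a horospherical torus rescaled to have area one.

\begin{named}{Filling theorem}
{\rm(\cite{HK,BB}; see \cite[Corollary 9.34]{FPSc})} For $J>1$ and small $\epsilon>0$ there is $L$ with the following property. Let $Z$ be a hyperbolic 3--manifold of finite volume, and fill some of its cusps along slopes whose normalized lengths satisfy $\sum L_k^{-2}\le L^{-2}$. Then the result is hyperbolic and contains a $J$--bilipschitz copy of the $\epsilon$--thick part of $Z$.
\end{named}

A compact orientable 3--manifold with boundary is \emph{excellent} if it is irreducible, boundary irreducible, atoroidal, anannular and not a ball.

\begin{named}{Myers's theorem}
{\rm(\cite[Theorem 1.1]{Myers})} In a compact, connected, orientable 3--manifold with no spheres in its boundary, every non-empty compact proper 1--manifold is homotopic relative to its endpoints to one with excellent exterior.
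\end{named}

If $E$ is excellent and $Q\subset\D E$ is a neighborhood of a pants decomposition, then Thurston's hyperbolization theorem \cite{Kap} gives $E\setminus Q$ a complete hyperbolic metric with finite volume and totally geodesic boundary.

\section{Proof of the main theorem}\label{sec:proof}

We begin by stating the three propositions on which the proof rests. The first one deals with infinitely generated groups.

\begin{named}{Proposition \ref{prop:covers}}
Let $N=\BH^3/\Gamma$ have one end. Every finitely generated subgroup of $\Gamma$ lies in a finitely generated subgroup $H$ such that the compactification of $\BH^3/H$ embeds in $N$ with connected complement.
\end{named}

Let $N$ and $N'$ be geometrically finite, with parabolic loci $P$ and $P'$. We call $N'$ an \emph{enlargement} of $N$ if $\overline N'$ is obtained from $\overline N$ by successively attaching 1--handles away from $P$, each with both feet on one boundary component, and every component of $P$ is a component of $P'$. The two manifolds then have the same boundary tori.

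\begin{named}{Proposition \ref{prop:cusps}}
Let $N$ be geometrically finite with non-abelian fundamental group, let $B\subset N$ be compact and let $J>1$. Then $B$ has a $J$--bilipschitz embedding into the interior of the convex core of a maximal cusp which is an enlargement of $N$.
\end{named}

\begin{named}{Proposition \ref{prop:knots}}
Let $N$ be a maximal cusp, let $B\neq\emptyset$ be a compact subset of the interior of $CC(N)$ and let $J>1$. There is a finite set of slopes such that, if $\overline N$ has an admissible embedding in $Y$ with no filling slope in this set, then $B$ has a $J$--bilipschitz embedding into a hyperbolic knot complement in $Y$.
\end{named}

The last two give the ``if'' part of Theorem \ref{thm:gf}, in every ambient manifold.

\begin{thm}\label{thm:sufficient}
Let $N$ be geometrically finite with non-abelian fundamental group. If $\overline N$ has admissible embeddings in $Y$ whose filling slopes avoid any given finite set, then $N$ is a geometric limit of knot complements in $Y$.
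\end{thm}

\begin{proof}
Given $B$ and $J$, take the enlargement $N'$ from Proposition \ref{prop:cusps}. Apply Proposition \ref{prop:knots} to $N'$ and the image of $B$, and choose an admissible embedding of $\overline N$ that avoids the resulting finite set of slopes. Extend it to $\overline N'$ by running each 1--handle along a boundary parallel arc in the adjacent region. The regions stay connected, and neither the solid tori nor the disks in condition (2) are affected. So the extension is admissible with the same filling slopes. Hence $B$ has a $J^2$--bilipschitz embedding into a hyperbolic knot complement in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition is clearly necessary. Suppose that $N=\BH^3/\Gamma$ satisfies it. Since its only end has infinite volume, $N$ has no rank two cusp.

If $\Gamma$ is abelian, it is trivial or cyclic. By Klein combination, $N$ is then a limit of geometrically finite handlebodies of genus at least two. These embed in $Y$ with connected complement, so Theorem \ref{thm:sufficient} applies to them.

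Otherwise, Proposition \ref{prop:covers} writes $\Gamma$ as an increasing union of non-abelian finitely generated groups $H$ for which the compactification $R$ of $\BH^3/H$ embeds in $N$ with connected complement. It is enough to treat each $\BH^3/H$. Choose a compact neighborhood $R^+$ of $R$ in $N$ with $R^+\setminus R$ connected, and embed $R^+$ in $Y$. Every component of $Y\setminus R$ meets $R^+\setminus R$, so $Y\setminus R$ is connected.

By the strong density theorem and Lemma \ref{lem:strong}, $\BH^3/H$ is a geometric limit of geometrically finite manifolds with compactification $R$. As $\D R$ contains no torus, the embedding $R\subset Y$ is admissible for each of them, with $m=0$. Theorem \ref{thm:sufficient} finishes the proof.
\end{proof}

\section{Two approximation results}\label{sec:approx}

\subsection{Approximating by tame covers}
A cover of a one--ended manifold may have many ends, and need not embed in the manifold it covers. We show that well chosen covers behave better.

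\begin{prop}\label{prop:covers}
Let $N=\BH^3/\Gamma$ have one end. Every finitely generated subgroup of $\Gamma$ lies in a finitely generated subgroup $H$ such that the compactification of $\BH^3/H$ embeds in $N$ with connected complement.
\end{prop}

Call a group \emph{indecomposable} if it is finitely generated, not cyclic, and not a non-trivial free product. A \emph{block} is a compact connected 3--dimensional submanifold of $N$ whose boundary components have positive genus and are incompressible in $N$. The fundamental group of a block is indecomposable and injects into $\Gamma$.

\begin{lem}\label{lem:blocks}
Given indecomposable subgroups $G_1,\dots,G_l$ of $\Gamma$, there is a finite disjoint union $X$ of blocks, with $N\setminus X$ connected, such that each $G_i$ is conjugate into the fundamental group of a component of $X$.
\end{lem}

\begin{proof}
Say that a compact submanifold $X$ \emph{carries} $G_i$ if, up to conjugation, the inclusion $G_i\to\Gamma$ factors through the fundamental group of a component of $X$. The $G_i$ are finitely presented, so some $X$ carries them all. This remains true when $X$ is enlarged. It also remains true when $X$ is cut along a disk, because by Kurosh's theorem an indecomposable subgroup of a free product is conjugate into a factor.

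Compress $\D X$ in $N$ as long as possible. Each compression adds a 2--handle to $X$ or cuts it along a disk, and lowers the sum of the squares of the genera of the boundary components. So the process stops. Now add to $X$ all its bounded complementary components. Since $N$ has one end, $N\setminus X$ becomes connected. A sphere in $\D X$ bounds a ball in $N$. This ball cannot contain $N\setminus X$, so it is a component of $X$. Discard these balls.
\end{proof}

\begin{lem}\label{lem:algebra}
Let $A'$ be a subgroup of $A$, and let $F_r$ be free of rank $r$. If $E=A*F_r$ is generated by $A'$ and $r$ further elements, then $A'=A$.
\end{lem}

\begin{proof}
For a subgroup $S\subset E$, let $I_S$ be the left ideal of $\BQ E$ generated by the elements $s-1$ with $s\in S$. It determines $S$, since $\BQ E/I_S=\BQ[E/S]$. The free product decomposition gives $I_E=I_A\oplus(\BQ E)^r$. By hypothesis $I_E/I_{A'}$ has $r$ generators, so there is a surjection
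$$(\BQ E)^r\to (I_A/I_{A'})\oplus(\BQ E)^r.$$
Its composition with the second projection is a surjective endomorphism of $(\BQ E)^r$. By Kaplansky's theorem \cite{Kaplansky}, one--sided inverses of square matrices over $\BQ E$ are two--sided, so this endomorphism is injective. Hence $I_A=I_{A'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:covers}]
Consider all tuples $(G_1,\dots,G_l;x_1,\dots,x_s)$ of indecomposable subgroups and elements of $\Gamma$ that generate a group containing the given one. Choose one with $l+s$ minimal and, subject to this, with $l$ minimal.

By Lemma \ref{lem:blocks} we may enlarge each $G_i$ to a conjugate of $\pi_1(X_i)$, where $X_i$ is a component of $X$. The $X_i$ are distinct: if $G_j=xG_ix^{-1}$ with $j\ne i$, then replacing $G_j$ by $x$ would lower $l$ and preserve $l+s$. Discard the other components of $X$; its complement stays connected. Let $H$ be the group generated by the enlarged tuple, and write
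$$H=A_1*\dots*A_k*F_r$$
with the $A_j$ indecomposable.

Each $G_i$ is conjugate into one of the $A_j$. Suppose that $k'\le l$ of the factors occur in this way. The quotient of $H$ by the normal closure of these factors is generated by $s$ elements, so Grushko's theorem gives $2(k-k')+r\le s$. By minimality,
$$k+r\ \ge\ l+s\ \ge\ k'+2(k-k')+r\ =\ k+r+(k-k').$$
Thus $k=k'=l$ and $r=s$. After renumbering, $G_i$ is conjugate to a subgroup $A_i'$ of $A_i$. Killing the factors $A_j$ with $j\neq i$, we see that $A_i*F_r$ is generated by $A_i'$ and $r$ elements. By Lemma \ref{lem:algebra}, $A_i'=A_i$.

Let $R$ be the compactification of $\BH^3/H$. Cutting $R$ along disks leaves some balls and boundary irreducible manifolds $R_1,\dots,R_l$, with $\pi_1(R_i)$ conjugate to $A_i$. Both $R_i$ and $X_i$ lift to compact cores of the tame manifold $\BH^3/A_i$. These cores have incompressible boundary, so their complements are products. Hence there is an orientation preserving homeomorphism $R_i\to X_i$.

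Therefore $R$ is an oriented manifold obtained from $X$ and some balls by attaching 1--handles. Since $N\setminus X$ is connected, we can place the balls in it and run the handles along disjoint arcs. This embeds $R$ in $N$ with connected complement.
\end{proof}

\subsection{Chains of disks}\label{sec:chains}
Let $N=\BH^3/\Gamma$ be geometrically finite, with infinite volume and non-abelian fundamental group. Let $\Theta$ be a simple closed curve or a finite trivalent graph in the conformal boundary. We associate to $\Theta$ an enlargement of $N$. For a curve, the construction is due to Cremaschi and Vargas Pallete \cite[Section 3]{CVP}.

A \emph{chain} along $\Theta$ is a finite family of embedded closed round disks: one at each vertex, and a string of them following each edge. Consecutive disks are externally tangent, and all other pairs are disjoint. The number of disks in each string is a positive multiple of four. There are chains of small disks in any neighborhood of $\Theta$. To draw one, make $\Theta$ piecewise circular, put at each vertex and corner a small disk orthogonal to the adjacent arcs, and use as diameters the pieces of a fine subdivision of what remains.

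Each disk determines a totally geodesic plane in $N$, on which two or three ideal points are marked by tangencies. We choose a horoball at each point of tangency and pair the planes by isometries matching the horoballs. At a vertex disk, take the three horoballs mutually tangent. Any two vertex planes can then be matched. Each component of $\Theta$ has an even number of vertices, and we pair them arbitrarily.

Divide each string into groups of four consecutive disks $D_1,\dots,D_4$, where $D_i$ has points of tangency $z_{i-1}$ and $z_i$. Choose the remaining horoballs arbitrarily, and let $d_i$ be the signed distance between those at $z_{i-1}$ and $z_i$. Shrinking the horoballs at $z_1$ and $z_2$ by signed distances $t_1$ and $t_2$ adds $t_1-t_2$ to $d_1-d_3$, and $t_1+t_2$ to $d_2-d_4$. So we can arrange that $d_1=d_3$ and $d_2=d_4$. Then pair
$$(D_1,z_0,z_1)\to(D_3,z_3,z_2),\qquad (D_2,z_1,z_2)\to(D_4,z_4,z_3).$$

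Let $\Pi\subset\BH^3$ be the complement of the open half-spaces over all lifts of the disks. Glue the boundary planes of $\Pi/\Gamma$ by the pairings, choosing them so that the result $N'$ is oriented. Then $N'$ is complete. Indeed, after shrinking all horoballs by the same large amount, distinct planes are a definite distance apart outside the horoballs. The gluing preserves depth in the horoballs. So a path of finite length stays at bounded depth, where the planes are also a definite distance apart.

Thus $N'=\BH^3/\Gamma'$, where $\Gamma'$ is the free product of $\Gamma$ and the free group on the pairings. The $\Gamma'$--translates of $\Pi$ tile $\BH^3$ in the pattern of a tree, and the points of tangency are parabolic fixed points. Intersecting $\Pi$ with a finite--sided Dirichlet domain of $\Gamma$ gives a finite--sided convex fundamental polyhedron for $\Gamma'$, so $N'$ is geometrically finite. Topologically each gluing attaches a 1--handle, and the cusps of $N$ are untouched. Hence $N'$ is an enlargement of $N$.

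Fix $o\in\BH^3$, and measure diameters in $\D_\infty\BH^3$ in the visual metric from $o$.

\begin{lem}\label{lem:fence}
Given $\delta,r>0$, there is an enlargement $\BH^3/\Gamma'$ of $N$, with $\Gamma\subset\Gamma'$, such that:
\begin{enumerate}
\item every element of $\Gamma'\setminus\Gamma$ moves $o$ by more than $r$;
\item every component of $\Omega(\Gamma')$ is simply connected and has diameter less than $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Every point and every puncture of the conformal boundary has a neighborhood whose lifts are disjoint round disks. Only finitely many of the lifts have diameter at least $\delta$, and after shrinking the neighborhood none has. Take a fine triangulation of the conformal boundary with the punctures among its vertices. Let $\Theta$ be the dual graph, and apply the construction to a chain of small disks along it. An element of $\Gamma'\setminus\Gamma$ moves $o$ into one of the removed half-spaces, so (1) holds.

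Remove from $\Omega(\Gamma)$ the lifted open disks and the points of tangency, and call the remaining components \emph{interstices}. They are simply connected. Since $\Theta$ is dual to a triangulation, an interstice has at most one side on any given disk. If the triangulation is fine enough, the union of an interstice and its adjacent disks has diameter less than $\delta$.

The translates of the closure of a convex fundamental polyhedron cover the domain of discontinuity. So $\Omega(\Gamma')$ is tiled by the $\Gamma'$--translates of the interstices. The adjacency graph of these tiles maps to the tree of translates of $\Pi$, and the map is locally injective by the statement about sides. It is therefore injective on each component. Hence a component of $\Omega(\Gamma')$ is a tree of tiles, and in particular is simply connected. It also contains at most one tile belonging to $\Pi$. So it lies in a single disk, or in the union of an interstice and its adjacent disks.
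\end{proof}

\subsection{Approximating by maximal cusps}
We now add further handles and deform them until the domain of discontinuity disappears. Part (2) of Lemma \ref{lem:fence} keeps this deformation away from $o$.

\begin{prop}\label{prop:cusps}
Let $N$ be geometrically finite with non-abelian fundamental group, let $B\subset N$ be compact and let $J>1$. Then $B$ has a $J$--bilipschitz embedding into the interior of the convex core of a maximal cusp which is an enlargement of $N$.
\end{prop}

\begin{proof}
We may assume that $N=\BH^3/\Gamma$ has infinite volume. Choose $r$ so that $B$ lies within distance $r/3$ of the image of $o$. Take $\Gamma'$ from Lemma \ref{lem:fence} with $\delta=e^{-r}\diam\Lambda(\Gamma)$, and write $\Omega'$ and $\Lambda'$ for its domain of discontinuity and limit set. Let $S_1,\dots,S_n$ be the components of $\Omega'/\Gamma'$ and let $\Omega_j$ be the preimage of $S_j$. Put
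$$G_j=\Gamma'*\langle t_j\rangle,\qquad G=\Gamma'*\langle t_1\rangle*\dots*\langle t_n\rangle.$$
For $g\in(\PSL_2\BC)^n$, let $\rho_g$ be the representation of $G$ which is the identity on $\Gamma'$ and sends $t_j$ to $g_j$. Its restriction to $G_j$ depends only on $g_j$, and we call it $\rho_{g_j}$.

Choose two disjoint small round disks in each $S_j$. Let $a_j$ take the exterior of a lift of the first onto the interior of a lift of the second. By Klein combination, $\rho_a$ and the $\rho_{a_j}$ are faithful and geometrically finite, with all parabolics conjugate into $\Gamma'$. The quotient $\BH^3/\rho_a(G)$ is an enlargement of $N$.

Let $U_j$ be the component containing $a_j$ of the set of $g_j$ for which $\rho_{g_j}$ is a quasiconformal conjugate of $\rho_{a_j}$. It is open by the stability theorem. Put $U=U_1\times\dots\times U_n$.

\medskip
\noindent{\bf Claim 1.} If $g_j\in U_j$ and $w\in G_j\setminus\Gamma'$, then $\rho_{g_j}(w)$ maps the complement of $\Omega_j$ into a single component of $\Omega_j$.

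\begin{proof}[Proof of Claim 1]
For $g_j=a_j$ the image lies in one lift of one of the two disks. So it suffices to show that the conjugating map $f$ preserves each component $\Delta$ of $\Omega'$. Since $f$ commutes with $\Gamma'$, it fixes $\Lambda'$ pointwise. Hence $\Delta$ and $f(\Delta)$ are both invariant components of the stabilizer of $\Delta$. A finitely generated group with two invariant components is quasi-Fuchsian, and the union of the two is dense \cite{MT}. This is impossible for sets of small diameter, so $f(\Delta)=\Delta$.
\end{proof}

\noindent{\bf Claim 2.} For $g\in U$, every element of $\rho_g(G\setminus\Gamma)$ moves $o$ by more than $r$, and $\rho_g$ is a quasiconformal conjugate of $\rho_a$.

\begin{proof}[Proof of Claim 2]
Write $w\in G\setminus\Gamma'$ as $w_1\cdots w_k$, with $w_i\in G_{j_i}\setminus\Gamma'$ and consecutive $j_i$ distinct. Applying Claim 1 repeatedly, we see that $\rho_g(w)(\Lambda')$ lies in one component of $\Omega'$, so it has diameter less than $\delta$. An isometry that moves $o$ by at most $r$ is $e^r$--bilipschitz at infinity. Hence $\rho_g(w)$ moves $o$ by more than $r$. Together with Lemma \ref{lem:fence}, this proves the first assertion and shows that $\rho_g$ is discrete and faithful.

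If an element were parabolic at some but not all points of $U$, its squared trace would be a non-constant holomorphic function taking the value $4$. The element would then be elliptic somewhere on $U$, which is impossible for a discrete faithful representation of a torsion free group. So the holomorphic family theorem applies.
\end{proof}

\noindent{\bf Claim 3.} There is $b_j\in\D U_j$ such that the domain of discontinuity of $\rho_{b_j}(G_j)$ is the disjoint union of the sets $\rho_{b_j}(w)(\Omega'\setminus\Omega_j)$, where $w\Gamma'$ ranges over $G_j/\Gamma'$.

\begin{proof}[Proof of Claim 3]
Consider the parameters $g_j$ at which some element that is loxodromic for $\rho_{a_j}$ has trace $\pm2$. They form a countable union of proper algebraic subsets of $\PSL_2\BC$, so their complement is dense and path connected. The closure of $U_j$ consists of discrete faithful representations, so it is not everything. Hence the complement contains a point $b_j\in\D U_j$. All parabolics of $\rho_{b_j}$ are conjugate into $\Gamma'$. It is not geometrically finite, since otherwise the stability theorem would put $b_j$ in $U_j$.

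Let $(R,Q)$ be the compactification and parabolic locus of $\BH^3/\rho_{b_j}(G_j)$. The components of $\Omega'$ are simply connected, so $\Gamma'$ has no free splitting relative to its parabolics. By uniqueness of the relative Grushko decomposition, cutting $R$ along disks disjoint from $Q$ shows that $R$ is the union of one 1--handle and a manifold $R'\supset Q$ with fundamental group $\Gamma'$. The pair $(R',Q)$ lifts to a relative compact core of $\BH^3/\Gamma'$, so $\D R'\setminus Q$ has $n$ components. Thus $\D R\setminus Q$ has at most $n$ components. One of these ends is geometrically infinite, so the conformal boundary has at most $n-1$ components.

On the other hand, passing to the limit in Claim 1, each $w\in G_j\setminus\Gamma'$ maps $\Omega'\setminus\Omega_j$ into the closure of $\Omega_j$, and hence off itself. Therefore the $n-1$ surfaces $S_i$ with $i\ne j$ are distinct components of the conformal boundary, and there are no others.
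\end{proof}

Put $\rho=\rho_b$, where $b=(b_1,\dots,b_n)\in\overline U$. It is discrete and faithful.

\medskip
\noindent{\bf Claim 4.} The domain of discontinuity of $\rho(G)$ is empty.

\begin{proof}[Proof of Claim 4]
Suppose that $\Delta$ is a component. The group $G$ is the amalgam of the $G_j$ over $\Gamma'$. It acts on the tree with vertices $w\Gamma'$ and $wG_j$ in which $w\Gamma'$ is joined to each $wG_j$. The connected set $\rho(w)^{-1}\Delta\subset\Omega'$ lies in exactly one $\Omega_j$. For this $j$, orient the edge from $w\Gamma'$ to $wG_j$, and orient the other edges at $w\Gamma'$ towards $w\Gamma'$. By Claim 3, each vertex $wG_j$ also has exactly one outgoing edge. So all edges point to one end of the tree, and this end is fixed by the stabilizer of $\Delta$.

Since $\Gamma'$ is a free factor of $G$, no non-trivial element fixes two vertices of the form $w\Gamma'$. So no non-trivial element fixes a ray, and the stabilizer of an end is trivial or infinite cyclic. But the stabilizer of $\Delta$ is non-elementary, by Ahlfors's finiteness theorem.
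\end{proof}

By Claim 2, the elements of $\rho(G\setminus\Gamma)$ move $o$ by at least $r$. So $B$ embeds isometrically in $\BH^3/\rho(G)$. By Claims 2 and 4 and the maximal cusp theorem, $\rho$ is an algebraic limit both of quasiconformal conjugates of $\rho_a$ and of maximal cusps $\sigma_i$ in which the parabolics of $\rho_a$ stay parabolic. Both sequences converge strongly. Applying Lemma \ref{lem:strong} to each of them, we find that $\BH^3/\sigma_i(G)$ is an enlargement of $N$ for large $i$. Finally, the limit sets of the groups $\sigma_i(G)$ converge to the whole sphere, so their convex hulls eventually contain any given compact set. Hence the almost isometric image of $B$ lies in the interior of the convex core for large $i$.
\end{proof}

\section{Constructing the knots}\label{sec:knots}

We will extend the convex core of a maximal cusp isometrically to a link complement, and then fill all cusps but one. The slopes will be long because they cross many thrice--punctured spheres.

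\subsection{The width of a cusp}

\begin{lem}\label{lem:width}
Let $E$ be a hyperbolic 3--manifold of finite volume bounded by totally geodesic thrice--punctured spheres. The horospherical annulus of any rank one cusp of $E$ has width at least one eighth of its circumference.
\end{lem}

\begin{proof}
Put the cusp at $\infty$, between the vertical planes over $\BR$ and $\BR+wi$. Normalize so that the first plane is stabilized by the group generated by $z\mapsto z+2$ and $z\mapsto z/(2z+1)$. The ratio in question is $w/2$. The group of the double of $E$ also contains $z\mapsto z+2wi$, so Shimizu's lemma gives $2\cdot 2w\ge1$.
\end{proof}

\subsection{From maximal cusps to knots}

\begin{prop}\label{prop:knots}
Let $N$ be a maximal cusp, let $B\neq\emptyset$ be a compact subset of the interior of $CC(N)$ and let $J>1$. There is a finite set of slopes such that, if $\overline N$ has an admissible embedding in $Y$ with no filling slope in this set, then $B$ has a $J$--bilipschitz embedding into a hyperbolic knot complement in $Y$.
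\end{prop}

\begin{proof}
Choose $\epsilon$ so that the $\epsilon$--ball about each point of $B$ is embedded and lies in $CC(N)$. Let $L$ be the constant of the filling theorem, let $k$ be the number of components of $P$, and put $L'=L\sqrt{k+1}$. The finite set consists of the slopes on the rank two cusps of $N$ with normalized length less than $L'$. Take an admissible embedding avoiding them, with regions $V_0,\dots,V_m$, and fix an integer $n\ge 4L'^2$.

\medskip
\noindent\emph{The tangles.} Let $V_j$ be a region that is not a solid torus. If $j=0$, put $V_0^+=V_0$ and let $\tau_0$ be any knot in its interior. If $j\ge1$, let $P_j$ be the annulus given by admissibility. Let $V_j^+$ be $V_j$ with a 2--handle attached along $P_j$, and let $\tau_j$ be the cocore arc of the handle.

Let $p$ be an annulus of $P$ in $\D V_j$, different from $P_j$ if $j\ge1$. Such annuli exist, since a pants decomposition has at least three curves. Choose $n$ nested thin regular neighborhoods of the core of $p$ in $V_j^+$. Their frontiers are $n$ parallel annuli with boundary in $p$. Push a finger of $\tau_j$ through them, so that it meets each in two points. In the interior of each annulus choose a disk containing the two points, and call its boundary a \emph{crossing circle}. Do this for every $p$.

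The annuli cut $V_j^+$ into pieces. Each piece meets $\tau_j$ and has no spheres in its boundary. By Myers's theorem we can replace the arcs of $\tau_j$ in each piece by arcs with the same endpoints and excellent exterior. We keep the name $\tau_j$ for the union of the new arcs. It is still a knot if $j=0$, and an arc with the original endpoints otherwise.

For $j\geq1$, let $V_j'$ be the exterior of $\tau_j$ in $V_j^+$. Identify the tube around $\tau_j$ with $P_j$, so that $\D V_j'=\D V_j$. Put $V_j'=V_j$ for $j=0$ and for the solid tori, and set
$$Y'=\overline N\cup V_0'\cup\dots\cup V_m'.$$
Consider the link in $Y'$ formed by the cores of the annuli of $P$, the cores of the solid tori $V_j$, the crossing circles, and $\tau_0$ if it is defined. Let $K$ be $\tau_0$, or the core of $V_0$ if that region is a solid torus.

\medskip
\noindent\emph{The geometry of the link complement.} Let $E$ be one of the excellent exteriors. Let $Q\subset\D E$ consist of the pieces of the annuli $p$, the tubes around the arcs of $\tau_j$, and neighborhoods of the crossing circles. A crossing circle divides its twice--punctured annulus into two pairs of pants. So every component of $\D E\setminus Q$ is a pair of pants, and $E\setminus Q$ is hyperbolic with geodesic boundary.

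Every homeomorphism between thrice--punctured spheres is isotopic to an isometry. We may therefore glue $CC(N)$ and all the pieces $E\setminus Q$ isometrically. The horospherical annuli of a fixed small circumference fit together into tori. We obtain a complete metric of finite volume on the link complement $Z$, and $B$ lies in its $\epsilon$--thick part.

Consider the cusp torus of $Z$ coming from an annulus of $P$. It is a cyclic union of parallel annuli, of which at least $2n$ belong to the pieces $E$. This holds for $p$ because it contains $2n$ boundary circles of cutting annuli, and for $P_j$ because $\tau_j$ crosses the cutting annuli at least $2n$ times. If $\ell$ is their circumference, their total width is $h\ge n\ell/4$ by Lemma \ref{lem:width}. The meridian crosses all of them, so its normalized length is at least
$$h/\sqrt{h\ell}\ \ge\ \sqrt n/2\ \ge\ L'.$$

\medskip
\noindent\emph{The filling.} Leave the cusp of $K$ unfilled. Perform $1/q$ surgery on each crossing circle, framed by its disk, and fill all the other components along their meridians. There are at most $k$ of these meridians, each of normalized length at least $L'$. So for large $q$ the filling theorem applies. The result is hyperbolic and contains a $J$--bilipschitz copy of $B$. It is the complement of a knot in
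$$Y''=\overline N\cup V_0''\cup\dots\cup V_m'',$$
where $V_j''$ is $V_j'$ surgered along its crossing circles. It remains to show that $Y''$ is homeomorphic to $Y$.

The crossing circles bound disjoint disks in $V_j^+$, so the surgeries do not change $V_j^+$, up to a homeomorphism fixing the boundary. We show by induction that $X_j''=\overline N\cup V_0''\cup\dots\cup V_j''$ is homeomorphic to $X_j=\overline N\cup V_0\cup\dots\cup V_j$ relative to the boundary. This is now clear for $j=0$, and adding a solid torus changes nothing.

In the remaining case, induction identifies $X_j''$ with $X_{j-1}\cup V_j''$. By admissibility, $X_{j-1}$ contains a 2--handle $D$ attached along $P_j$. The union $D\cup V_j''$ is the surgered copy of $V_j^+$. It is thus homeomorphic to $D\cup V_j=V_j^+$ relative to its boundary, and we extend this homeomorphism by the identity. For $j=m$ we obtain $Y''\cong Y$.
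\end{proof}

\section{Wide collars and the proof of Theorem \ref{thm:gf}}\label{sec:obstruction}

\subsection{Short loops in a wide collar}
Recall that a closed, connected, locally convex submanifold of a hyperbolic manifold is $\pi_1$--injective, and that the components of its preimage in $\BH^3$ are convex.

\begin{lem}\label{lem:collar}
Let $W$ be a connected 3--dimensional submanifold of a hyperbolic 3--manifold $M$, closed as a subset, with smooth locally convex boundary. Suppose that the outward normal exponential map embeds the collar $\D W\times[0,d]$. Let $\CK\ne\pi_1(W)$ be a normal subgroup of $\pi_1(W)$ that normally generates $\pi_1(M)$. Then the collar contains a loop of length less than $3\pi/d$ which is essential in $M$ and whose projection to $W$ lies in $\CK$.
\end{lem}

\begin{proof}
Fix a base point $x\in W$. Among all equations in $\pi_1(M,x)$ of the form
$$w=g_1\kappa_1g_1^{-1}\cdots g_n\kappa_ng_n^{-1},\qquad w\in\pi_1(W)\setminus\CK,\quad \kappa_i\in\CK,$$
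choose one with $n$ minimal. Then $n\ge1$. Represent each letter by a geodesic loop at $x$. By convexity, the loops $w$ and $\kappa_i$ lie in $W$. The equation lifts to a geodesic $(3n+1)$--gon in $\BH^3$, which we fill with $3n-1$ totally geodesic triangles. Identifying the two sides labelled $g_i$, for each $i$, gives a disk $F$ with $n$ holes and a map $f\colon F\to M$ of area less than $3\pi n$. The outer boundary maps to $w$ and the holes to the $\kappa_i$.

Let $u\colon F\to\BR$ be the distance from the image point to $W$. For almost every $t\in(0,d)$, the set $u^{-1}(t)$ is a union of disjoint simple closed curves in the interior of $F$. By the coarea formula we can choose such a $t$ so that their images have total length less than $3\pi n/d$. Each of these level curves determines a conjugacy class in $\pi_1(W)$.

Among the level curves and the outer boundary of $F$, take an innermost curve $w'$ that is not in $\CK$. Let $F'$ be the component of $F\setminus u^{-1}(t)$ just inside it. All other boundary curves of $F'$ are in $\CK$. If $u<t$ on $F'$, then $F'$ maps into the union of $W$ and the collar, which forces $w'\in\CK$. So $u>t$ on $F'$, and all its boundary curves are level curves.

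In $\pi_1(M)$ the element $w'$ is a product of conjugates of the inner boundary curves of $F'$. By minimality, at least $n$ of them are essential in $M$. One of these has length less than $3\pi/d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gf}}
The condition is sufficient by Theorem \ref{thm:sufficient}. Suppose then that hyperbolic knot complements $M_i=\BS^3\setminus K_i$ converge geometrically to $N$. We show that the embeddings given by the convergence are admissible.

\medskip
\noindent\emph{A convex model.} Put a rank one cusp of $N$ at $\infty$ in the upper half-space, with coordinates $(x,y,t)$ and the parabolic translating along $x$. For large $t$ the convex core is a slab $a\le y\le b$, and its 1--neighborhood is the wedge
$$a-t\sinh1\le y\le b+t\sinh 1.$$
Let $C$ be a neighborhood of $CC(N)$ with smooth strictly convex boundary, obtained by smoothing the 1--neighborhood on a compact set. Choose $\mu$ so small that $3\mu$ is less than the Margulis constant, the $2\mu$--thin part of $N$ consists of cusps, and $C$ contains those of rank two and meets those of rank one in such wedges. Put $d=3\pi/\mu$. Choose $\epsilon$ so that in any hyperbolic 3--manifold the $2d$--neighborhood of the $\epsilon$--thin part lies in the $\mu$--thin part. Let $H$ be the $\epsilon$--thin part of $N$. We identify $\overline N$ with the closure of $C\setminus H$, and $P$ with $C\cap\D H$.

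The union $C\cup H$ fails to be locally convex only along $\D P$. In the $(y,t)$--plane, fill in each of these corners up to the geodesic arc tangent to both the wedge and the horocycle, and extend the filling invariantly in $x$. If $\D H$ is at height $h$, this takes place at heights between $h\tanh 1$ and $h$. The result is locally convex. After a small perturbation near the corners, we get a submanifold $A$ with smooth strictly convex boundary, which differs from $C\cup H$ only by rounding the corners.

Geometric convergence gives embeddings $f_i$ of larger and larger compact subsets of $N$ into $M_i$, converging smoothly to isometries. The components of the $\epsilon$--thin part of $M_i$ lift to round tubes or horoballs, and these converge smoothly on compact sets to the lifts of $H$. So we may assume that $f_i$ respects $\epsilon$--thin parts. Let $T_i$ be the union of the components of the $\epsilon$--thin part of $M_i$ that meet $f_i(P)$, and put
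$$A_i=f_i(A\setminus H)\cup T_i.$$
For large $i$ this submanifold has smooth strictly convex boundary.

It also has an embedded outer collar of width $d$. Otherwise there is a geodesic arc of length at most $2d$ outside $A_i$ and perpendicular to $\D A_i$ at both ends. In $N$, a geodesic leaving $A$ perpendicularly moves away from $A$ at unit speed. So for large $i$ neither end is in the image of the relatively compact set $\D A\setminus H$. Nor can both ends lie on $\D T_i$, by the choice of $\epsilon$.

\medskip
\noindent\emph{The solid tori.} Fix a large $i$ and use $f_i$ to regard $\overline N$ as a submanifold of $\BS^3$. Each complementary region has connected boundary. Let $V_0$ be the one containing $K_i$. A torus of $P$ bounds a component of $T_i$, so the adjacent region is a Margulis tube or a neighborhood of $K_i$. In either case it is a solid torus. Any fixed slope is essential in $N$, hence in $M_i$ for large $i$, and so is not the meridian of a tube. Thus the filling slopes avoid any given finite set. Number the solid tori directly after $V_0$.

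\medskip
\noindent\emph{The other regions.} Suppose that $V_0,\dots,V_{j-1}$ have been numbered and that some regions remain. Put $X=\overline N\cup V_0\cup\dots\cup V_{j-1}$. We claim that some annulus of $P$ in $\D X$ is not $\pi_1$--injective in $X$. By the loop theorem its core then bounds a disk in $X$, and we let $V_j$ be the region adjacent to it. So the claim finishes the proof.

Suppose that the claim is false. Put $X^+=X\cup A_i$ and $W=X^+\setminus K_i$. Up to rounding corners, $X^+$ is obtained from $X$ by attaching tubes of $T_i$ along the annuli of $P$ in $\D X$. A tube may be attached along several annuli. The annuli are $\pi_1$--injective in $X$ by assumption, and in the tubes because they are essential in $M_i$. By van Kampen's theorem, the fundamental groups of $X$ and of the attached tubes inject into $\pi_1(X^+)$. In particular $\pi_1(X^+)\ne1$, because $\D X$ has positive genus.

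Let $\CK$ be the kernel of the surjection $\pi_1(W)\to\pi_1(X^+)$. It is a proper subgroup and contains a meridian of $K_i$, so it normally generates $\pi_1(M_i)$. As $\D W\subset\D A_i$, Lemma \ref{lem:collar} applies. It gives a loop $c\in\CK$ in the collar, essential in $M_i$ and shorter than $\mu$.

This loop lies in the Margulis region of one of the attached tubes. That is clear if it passes within distance $d$ of such a tube. The rest of the collar lies in the image of a fixed compact subset of $N$. There a point of $c$ corresponds to a point outside $\overline N$ in a $2\mu$--thin cusp. This point can be joined to $H$ by a path of bounded length that stays in the cusp and avoids $\overline N$. The image of the path is $3\mu$--thin, stays outside $X$, and joins $c$ to an attached tube.

So the closed geodesic homotopic to $c$ is a non-zero power of the core of an attached tube. The union of $W$ and its collar is locally convex, so the homotopy can be carried out in this union. Hence this power lies in $\CK$. But the fundamental group of the tube injects into $\pi_1(X^+)$. This contradiction proves the claim, and with it Theorem \ref{thm:gf}.\qed

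\section{Examples and a question}\label{sec:various}

We begin with surface groups.

\begin{proof}[Proof of Corollary \ref{cor:surface}]
Write $\overline N=\Sigma\times[0,1]$. Any embedding in $\BS^3$ has two complementary regions. If $N$ is convex cocompact, then $P$ is empty and no embedding is admissible.

Suppose that $N$ is geometrically finite with a parabolic curve $\gamma$, say on $\Sigma\times\{1\}$. Embed $\overline N$ as a neighborhood of a Heegaard surface, so that $\gamma\times\{0\}$ bounds a disk in the handlebody $V_0$ adjacent to $\Sigma\times\{0\}$. This embedding is admissible, so $N$ is a limit.

If $N$ is geometrically infinite without parabolics, it is a limit by \cite[Corollary 7.1]{PS}. Finally, let $N$ be geometrically infinite with a parabolic $\gamma$. It is a strong limit of geometrically finite manifolds $N_i$. We are done if infinitely many of them have cusps, so suppose they are convex cocompact. The length of $\gamma$ in $N_i$ tends to zero. By the drilling theorem \cite{BB}, the complement of its geodesic representative has a geometrically finite metric $\widehat N_i$, and the bilipschitz distortion outside the Margulis tube tends to one. So $\widehat N_i\to N$ geometrically.

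The induced homomorphisms $\pi_1(N)\to\pi_1(\widehat N_i)$ are injective, as their compositions with the maps to $\pi_1(N_i)$ are. They send $\gamma$ to a parabolic. The corresponding covers of $\widehat N_i$ are homeomorphic to $\Sigma\times\BR$ and still converge to $N$. They are geometrically finite, by Thurston's theorem on finitely generated subgroups of geometrically finite groups of infinite covolume \cite{MT}. So each of them is a limit of knot complements, and therefore so is $N$.
\end{proof}

We now construct a limit that does not embed in the sphere. It contains two curves whose linking number would have to satisfy infinitely many congruences with no common solution.

\begin{proof}[Proof of Proposition \ref{prop:example}]
Enumerate the integers as $x_0,x_1,\dots$. Let $N_0$ be a convex cocompact handlebody of genus two, with a base point and a primitive element $c_0\in\pi_1(N_0)$. Let $\alpha$ and $\alpha'$ be disjoint curves representing $c_0$, and let $B_0$ be a compact core containing them and the base point.

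We construct convex cocompact handlebodies $N_n$, primitive elements $c_n$, compact cores $B_n$ containing the ball of radius $n$ about the base point, and base point and orientation preserving embeddings $\phi_n$ of $B_n$ into the interior of $B_{n+1}$. They will have the following properties:
\begin{enumerate}
\item $\phi_n$ is as close to an isometry as we wish;
\item the images of $\alpha$ and $\alpha'$ are homologous to $3^nc_n$ in $N_n$;
\item no orientation preserving embedding $B_{n+1}\to\BS^3$ gives $\alpha$ and $\alpha'$ linking number $x_n$.
\end{enumerate}

Given $N_n$, represent $c_n$ by a simple closed curve in the conformal boundary. Apply section \ref{sec:chains} to a chain of very small disks along it. This gives a geometrically finite handlebody $N'$ containing $B_n$. In each group of four disks, a commutator of the two pairings moves $z_0$ through $z_3,z_2,z_1$ to $z_4$. So $N'$ has a single cusp, whose core $\beta$ is the product of $c_n$ and commutators of new generators. Thus $\beta$ is primitive and homologous to $c_n$.

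Adjoin a very long translation that commutes with $\beta$ and is transverse to it. By Maskit combination \cite{Maskit} we get a geometrically finite manifold $\widehat N\supset B_n$ whose only cusp has rank two. It is homeomorphic to the complement in $N'$ of a curve parallel to $\beta$. Let $T$ be a cusp torus, with homology basis $\beta,\nu$, and fill along $3\nu+s\beta$, where $s$ is prime to $3$. By the Dehn filling theorem for geometrically finite manifolds \cite{BO,Comar}, for large $|s|$ the filled manifolds have convex cocompact metrics, and these converge geometrically to $\widehat N$ as $|s|\to\infty$. The filling adjoins a cube root $c_{n+1}$ of the primitive element $\beta$. So the filled manifold is a handlebody in which $c_{n+1}$ is primitive. This gives (1) and (2).

Consider an orientation preserving embedding of a large compact core of the filled manifold in $\BS^3$. For $y,z\in H_1(T)$, let $\theta(y,z)$ be the linking number of $y$, pushed into the solid torus, with $z$, pushed out of it. Antisymmetrizing $\theta$ gives the intersection form of $T$. So the sign of $\nu$ can be fixed in advance to make $\theta(\nu,\beta)-\theta(\beta,\nu)=1$. The filling slope bounds a disk on the inside, so
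$$3\theta(\nu,\nu)+s\theta(\beta,\nu)=0,\qquad 3\theta(\nu,\beta)+s\theta(\beta,\beta)=0.$$
The first equation gives $\theta(\beta,\nu)\equiv0$ and hence $\theta(\nu,\beta)\equiv1 \pmod 3$. The second then gives $\theta(\beta,\beta)\equiv-3s\pmod 9$.

The cycles $\alpha-3^n\beta$ and $\alpha'-3^n\beta$ bound in $\widehat N$. So $e=\lk(\alpha,\alpha')-9^n\theta(\beta,\beta)$ is a sum of intersection numbers in $\widehat N$, and depends neither on $s$ nor on the embedding. We obtain
$$\lk(\alpha,\alpha')\equiv e-3^{2n+1}s\pmod{3^{2n+2}}.$$
The two possible classes of $s$ modulo $3$ give different residues. Choose a class that excludes $x_n$, and a large $s$ in it. This defines $N_{n+1}$, and (3) holds for any large compact core $B_{n+1}$.

Let $N$ be the increasing union of the handlebodies $B_n$ under the maps $\phi_n$. It has one end. If the $\phi_n$ approach isometries fast enough, the metrics converge to a complete hyperbolic metric on $N$, and $N$ is a geometric limit of the $N_n$. Each $N_n$ is a limit of knot complements in $\BS^3$, hence so is $N$. By (3), an orientation preserving embedding of $N$ in $\BS^3$ would leave no possible value for $\lk(\alpha,\alpha')$. Since we can compose with a reflection, there is no embedding at all.
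\end{proof}

Theorems \ref{thm:main} and \ref{thm:gf} leave open the case of geometrically infinite manifolds with several ends. Any geometric limit of manifolds satisfying the condition of Theorem \ref{thm:gf} is a limit of knot complements, but this is not a criterion in terms of end invariants.

\begin{quest}
For a hyperbolic 3--manifold with finitely generated fundamental group, which condition on the parabolic locus and the ending laminations replaces admissibility in Theorem \ref{thm:gf}?
\end{quest}

\end{document}
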